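\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cL}{{\mathcal{L}}}

\begin{document}

\title{On the Collapse of Attractive Bose-Einstein Condensates\\ in Arbitrary Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study minimizers of the two-dimensional attractive Gross-Pitaevskii functional as the coupling $a$ increases to its critical value $a^*$. For every locally bounded trap, the ground state energy agrees up to $O(a^*-a)$ with the minimum of an explicit function of three real variables. Minimizers lie within $O(\sqrt{a^*-a})$ in $H^1$ of a soliton whose center and width minimize that function up to $O(a^*-a)$. We also prove that the modulus of a minimizer lies within $C\sqrt{a^*-a}$ of a soliton in $L^2$, with one absolute constant $C$ for all potentials, magnetic fields and domains. This bound is optimal.
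\end{abstract}

\section{Introduction and Main Results}

A trapped Bose-Einstein condensate whose atoms attract each other is stable only below a critical particle number \cite{D}. Near that number the cloud contracts, and one would like to know what shape it takes, how fast it shrinks, and where. We answer these questions in two dimensions without assumptions on the form of the trap.

The model is the Gross-Pitaevskii (GP) functional and its ground state energy,
\begin{equation}\label{GP}
E_a(u)=\int\big(|\nabla u|^2+V|u|^2\big)-\frac a2\int|u|^4,\qquad e(a)=\inf_{u\in H^1(\R^2),\ \|u\|_2=1}E_a(u),
\end{equation}
where $a>0$ and integrals are over $\R^2$. We call $V$ a \emph{trap} if
\[
V\in L^\infty_{\rm loc}(\R^2),\qquad \lim_{|x|\to\infty}V(x)=\infty,\qquad \operatorname{ess\,inf}V=0 .
\]
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$, which is unique \cite{K}. Throughout the paper,
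\[
a^*=\|Q\|_2^2,\qquad \delta=a^*-a,\qquad \chi=Q/\|Q\|_2,\qquad \chi_{y,\ell}(x)=\ell^{-1}\chi\big((x-y)/\ell\big).
\]
We call $\chi_{y,\ell}$ the soliton of center $y\in\R^2$ and width $\ell>0$. The sharp Gagliardo-Nirenberg inequality \cite{W} states that
\begin{equation}\label{GN}
D(u):=\|\nabla u\|_2^2-\frac{a^*}2\|u\|_4^4\ge0\qquad\text{if }\|u\|_2=1,
\end{equation}
and the solitons are its only non-negative optimizers.

Guo and Seiringer \cite[Theorem~1]{GS} proved that, for any trap, (\ref{GP}) has a minimizer exactly when $a<a^*$, and that $e(a)\to e(a^*)=0$ as $a\nearrow a^*$. Their main result \cite[Theorem~2]{GS} treats $V=h(x)\prod_{i=1}^n|x-x_i|^{p_i}$, where $h$ lies between two positive constants and has a limit at each $x_i$. Along subsequences, the minimizers are then asymptotic to a soliton centered at a flattest zero of $V$, with width proportional to $\delta^{1/(p+2)}$, $p=\max p_i$.

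Rates and locations have since been found for one class of potentials at a time. These include rings \cite{GZZ}, wells with a flat bottom \cite{GWZZ}, singular wells \cite{P1}, rings in bounded domains \cite{YTZ} and rotating harmonic traps \cite{LNR,DNR}. Uniqueness and refined expansions are known for homogeneous traps under a non-degeneracy condition \cite{GLW}. For general potentials, the closest results we know are those of Guo, Wang, Zeng and Zhou \cite{GWZZ} for H\"older continuous traps and of Phan \cite{P2} for a class of bounded potentials. They give convergence to $\chi$ after a translation and a rescaling by $\|\nabla u\|_2$, but no rate of collapse, no rate of convergence, and no rule that selects among the zeros of $V$.

Our first result supplies these for every trap. Fix $R\ge1$ such that $V\geq1$ outside the ball $B_R$, fix $M\ge\|V\|_{L^\infty(B_{4R})}$, and put $V_M=\min\{V,M\}$. Define
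\begin{equation}\label{G}
G_a(y,\ell)=\frac{a^*-a}{a^*\ell^2}+\int V_M\,\chi_{y,\ell}^2,\qquad \hat e(a)=\inf_{y,\ell}G_a(y,\ell).
\end{equation}
This is the energy of a soliton in the potential $V_M$. The truncation is needed only because $V$ may grow too fast to be integrable against $\chi_{y,\ell}^2$.

\begin{thm}\label{thm1}
Let $V$ be any trap. There is a constant $C$ such that, for all $a<a^*$ close enough to $a^*$,
\begin{equation}\label{energy}
|e(a)-\hat e(a)|\le C\,(a^*-a).
\end{equation}
Moreover, for each non-negative minimizer $u_a$ of (\ref{GP}) there are $y_a\in\R^2$ and $0<\ell_a\le C/|\ln(a^*-a)|$ such that
\begin{gather}
\|\nabla(u_a-\chi_{y_a,\ell_a})\|_2+\ell_a^{-1}\|u_a-\chi_{y_a,\ell_a}\|_2\le C\sqrt{a^*-a},\label{profile}\\
G_a(y_a,\ell_a)\le\hat e(a)+C\,(a^*-a).\label{select}
\end{gather}
\end{thm}

The estimate (\ref{profile}) is in the original variables, in which $\|\nabla u_a\|_2\to\infty$. The errors in (\ref{energy}) and (\ref{select}) are smaller than the first term of $G_a(y_a,\ell_a)$ by a factor $O(\ell_a^2)$. They therefore fix the width, however irregular $V$ may be. Indeed, let $\ell_\pm$ be optimal widths in (\ref{G}) for $(1\pm\eps)\delta$ in place of $\delta$. Adding (\ref{select}) to the minimality property of $\ell_\pm$ gives
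\[
\ell_+^{-2}-C/\eps\le\ell_a^{-2}\le\ell_-^{-2}+C/\eps .
\]
The power of $a^*-a$ in (\ref{energy}) cannot be raised, as we show in Section~2.

Theorem~\ref{thm1} reduces the problem to the study of $W(\ell)=\inf_y\int V_M\chi_{y,\ell}^2$. It contains \cite[Theorem~2]{GS}, and it gives explicit laws in new cases. Here are two, in which $\sim$ means that the ratio tends to $1$.

\begin{cor}\label{cor}
Let $V$ be a continuous trap, and let $a\nearrow a^*$.
\begin{enumerate}
\item Suppose $V$ is real-analytic near its zero set, and let $p$ be the highest order of its zeros. Then $K=\lim_{\ell\to0}\ell^{-p}W(\ell)$ exists in $(0,\infty)$,
\begin{equation}\label{power}
\ell_a\sim\Big(\frac{2\delta}{pKa^*}\Big)^{\frac1{p+2}},\qquad e(a)\sim\frac{p+2}p\,\frac{\delta}{a^*\ell_a^2},
\end{equation}
and every limit point of $y_a$ is a zero of order $p$.
\item Suppose $V>0$ away from the origin and $\ln V(x)\sim-|x|^{-\alpha}$ as $x\to0$, with $\alpha>0$. Then
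\[
\ell_a\sim\frac2\alpha\Big(\frac{1+\alpha}{|\ln\delta|}\Big)^{1+\frac1\alpha},\qquad e(a)\sim\frac{\delta}{a^*\ell_a^2}.
\]
\end{enumerate}
\end{cor}

In the first case the zero set may contain curves, crossings and cusps.

The constant in Theorem~\ref{thm1} depends on $V$. Our second result shows that the \emph{shape} of the condensate is controlled by $a^*-a$ alone. Let $\Omega\subset\R^2$ be open, let $A\in L^2_{\rm loc}(\Omega;\R^2)$, and let $V\in L^1_{\rm loc}(\Omega)$ be bounded below. Consider
\[
q(u)=\int_\Omega\big(|(\nabla-iA)u|^2+V|u|^2\big)
\]
on the closure of $C_c^\infty(\Omega)$ in the form norm. Functions are extended by zero outside $\Omega$.

\begin{thm}\label{thm2}
There is an absolute constant $C$ with the following property. Let $\Omega,A,V$ be as above and $0<a<a^*$. If $u$ minimizes $q(u)-\frac a2\|u\|_4^4$ subject to $\|u\|_2=1$, then for some $y$ and $\ell$
\begin{equation}\label{universal}
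\big\||u|-\chi_{y,\ell}\big\|_2+\ell\,\big\||u|^2-\chi_{y,\ell}^2\big\|_2\le C\sqrt{a^*-a}.
\end{equation}
\end{thm}

The potential, the domain and the magnetic field (or speed of rotation) may thus depend on $a$ in any way. The bound is optimal, even for smooth traps without magnetic field.

\begin{thm}\label{thm3}
There is an absolute constant $c>0$ such that, for each $a<a^*$ close enough to $a^*$, there is a smooth trap for which every minimizer $u$ of (\ref{GP}) satisfies $\inf_{y,\ell}\||u|-\chi_{y,\ell}\|_2\ge c\sqrt{a^*-a}$.
\end{thm}

We do not address uniqueness of minimizers. Theorem~\ref{thm1} does not decide between wells whose reduced energies differ by $O(a^*-a)$, and for the special potentials of \cite{GLW,YTZ} those papers give finer information. The constant in Theorem~\ref{thm2} comes from a compactness argument and is not explicit.

The main new tool is Lemma~\ref{super}, which writes any slowly varying density as an exact positive superposition of narrower soliton densities. A minimizer gains nothing by collapsing into any of these solitons, and averaging this fact replaces all regularity assumptions on $V$. Testing with concentrated optimizers is familiar from Aubin's work on the Yamabe problem \cite{Au}, and the averaging is related to localization by coherent states \cite{L}. We also use the expansion around optimizers of \cite{BE,CFL}, and the variational formula for the kinetic energy due to Donsker and Varadhan \cite{DV}.

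The three theorems are proved in Sections~2, 3 and 4, respectively.

\section{Proof of Theorem~\ref{thm1}}

We first collect known facts about $\chi$. It solves $-\Delta\chi+\chi=a^*\chi^3$, is radially decreasing, and satisfies $\|\nabla\chi\|_2^2=\frac{a^*}2\|\chi\|_4^4=1$. By \cite{GNN} and interior elliptic estimates, with $\langle x\rangle=(1+|x|^2)^{1/2}$,
\begin{equation}\label{decay}
c\langle x\rangle^{-1/2}e^{-|x|}\le\chi(x)\le C\langle x\rangle^{-1/2}e^{-|x|},\qquad|\nabla^j\chi|\le C\chi\quad(j\le4).
\end{equation}
Let $L=-\Delta+1-3Q^2$, $\Lambda\chi=\chi+x\cdot\nabla\chi$ and $\cT=\operatorname{span}\{\partial_1\chi,\partial_2\chi,\Lambda\chi\}$. The space $\cT$ is tangent to the family of solitons at $\chi$, and is orthogonal to $\chi$. By \cite{W2,K} (see also \cite[Section~3.1]{YTZ}),
\begin{equation}\label{nondeg}
\begin{gathered}
\ker L=\operatorname{span}\{\partial_1\chi,\partial_2\chi\},\qquad L\Lambda\chi=-2\chi,\\
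\langle\phi,L\phi\rangle\ge c\|\phi\|_{H^1}^2\quad\text{if }\phi\perp\chi\text{ and }\phi\perp\cT .
\end{gathered}
\end{equation}

Call a smooth function $\zeta>0$ \emph{$t$-regular} if $|\nabla^j\zeta|\le t^{-j}\zeta$ for $1\le j\le4$. Then $\zeta(x+h)\le e^{|h|/t}\zeta(x)$, and $\zeta$ is $t'$-regular for all $t'\le t$. Products and square roots of $t$-regular functions are $ct$-regular, and $\chi$ is $c$-regular.

We fix two radial probability densities, $\beta\in C_c^\infty(B_1)$ and $\gamma=ce^{-3\langle x\rangle}$. We write $\beta_t=t^{-2}\beta(\cdot/t)$, and similarly $\gamma_t$. If $0\le F\in L^1$ is not zero, then $\gamma_t*F$ is $ct$-regular. The constants in the next two lemmas are absolute.

\begin{lem}\label{super}
There is $\theta\in(0,\frac12]$ such that every $t$-regular $\zeta$ can be written as
\[
\zeta(x)=\sum_{k\ge0}\int m_k(z)\,\chi_{z,s_k}(x)^2\,dz,\qquad s_k=2^{-k}\theta t,
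\]
where the $m_k$ are continuous, $m_0\ge\zeta/2$ and $0\le m_k\le2(3/16)^k\zeta$. With the notation $\int F\,dm=\sum_k\int F(z,s_k)m_k(z)\,dz$, one has
\begin{equation}\label{cost}
\int s^{-2}\chi_{z,s}^2\,dm\le Ct^{-2}\zeta,\qquad\int s^{-2}\,dm\le Ct^{-2}\int\zeta .
\end{equation}
\end{lem}

\noindent{\bf Proof.} Rescale so that $\theta t=1$. Then $|\nabla^j\zeta|\le\theta^j\zeta$. Put $\|f\|_\zeta=\sup|f|/\zeta$, and let $K_k$ be convolution with $\chi_{0,s_k}^2$. For small $\theta$, (\ref{decay}) and Taylor's formula give
\[
\|K_kf\|_\zeta\le2\|f\|_\zeta,\qquad\|(1-K_k)f\|_\zeta\le C4^{-k}\|\nabla^2f\|_\zeta ,
\]
where we used that $\chi$ is even. Set $b_k=(3/16)^k$ and $f=\zeta-\sum_{k\ge1}b_kK_k\zeta$. As $\sum_{k\ge1}b_k=3/13$, we have $\zeta/2\le f\le\zeta$ and $\|\nabla^jf\|_\zeta\le2\theta^j$ for $j\le4$.

Let $P_0=1$ and $P_k=\prod_{j<k}(1-K_j)$. We apply the Taylor bound to the last two factors of $P_k$ (to the only factor if $k=1$), and the bound $\|1-K_j\|\le3$ to the others. This gives $\|P_kf\|_\zeta\le C\theta^2b_k\le b_k$ for $k\geq1$, if $\theta$ is small. Since $P_k-P_{k+1}=K_kP_k$, we have $f=\sum_{k\ge0}K_kP_kf$. Hence
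\[
\zeta=K_0f+\sum_{k\ge1}K_k\big(b_k\zeta+P_kf\big),
\]
which is the required representation. The bounds (\ref{cost}) follow from $\sum4^kb_k<\infty$. \qed
\bigskip

We call a bounded function $Y$ \emph{admissible} if
\[
\int Y\chi_{z,s}^2\ge-\frac{\delta}{a^*s^2}\qquad\text{for all }z\in\R^2,\ s>0 .
\]
The function $V_M-\hat e(a)$ is admissible by definition. The next lemma shows that this one-sided condition controls a norm.

\begin{lem}\label{dual}
Let $Y$ be admissible with $|Y|\le\mu$, and put $d=\delta/a^*+\int Y\chi^2\ge0$. Then
\[
\|Y\chi\|_{H^{-1}}^2\le C\mu\,(\delta+d).
\]
\end{lem}

\noindent{\bf Proof.} By Lemma~\ref{super}, $\int Y\zeta\ge-C\delta t^{-2}\int\zeta$ for every integrable $t$-regular $\zeta$. If in addition $|\nabla^j\eta|\le t^{-j}\zeta$ for $0\le j\le4$, then $2\zeta-\eta$ is $t/3$-regular. Therefore
\begin{equation}\label{comp}
\int Y\eta\le2\int Y\zeta+C\delta t^{-2}\int\zeta .
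\end{equation}

For $0<t\le1$ let $f_t=\beta_t*(Y\chi)$ and $N(t)=\|f_t\|_2$. Then $|f_t|\le C\mu\chi$, and Plancherel's theorem gives
\begin{equation}\label{planch}
\|Y\chi\|_{H^{-1}}^2\le C\int_0^1t^2N(t)^2\,\frac{dt}t .
\end{equation}
Fix $t$ with $N=N(t)>0$, let $t\le T\le1$, and put $\Phi=(T/t)(\gamma_T*f_t^2)^{1/2}$. The function $\chi\Phi$ is $cT$-regular and $\|\Phi\|_2=NT/t$. By (\ref{decay}), $\gamma_T*\chi^2\le C\chi^2$, so that $\Phi\le C\mu(T/t)\chi$.

We have $N^2=\int Y\eta$ with $\eta=\chi\,(\beta_t*f_t)$. For $j\le4$, the Cauchy-Schwarz inequality gives
\[
t^j|\nabla^j\beta_t*f_t|(x)\le Ct^{-1}\|f_t\|_{L^2(B(x,t))}\le C\Phi(x).
\]
We apply (\ref{comp}) twice: first on the scale $ct$, to compare $\eta$ with $C\chi\Phi$, and then on the scale $cT$, to compare $\chi\Phi$ with $C\mu(T/t)\chi^2$. The result is
\[
N^2\le C\mu\frac Tt\big(d+\delta T^{-2}\big)+C\delta\frac T{t^3}N .
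\]
With $t_*=\sqrt{\delta/\mu}$, this implies
\[
t^2N^2\le C\mu d\,t+C\mu\delta\Big(\frac tT+\frac{t_*^2T^2}{t^4}\Big).
\]
For $t_*\le t\le1$ we choose $T=\min\{1,t^{3/2}t_*^{-1/2}\}$. The last bracket is then at most $t+2(t_*/t)^{1/2}$. For $t<t_*$ we use instead $t^2N^2\le C\mu^2t^2=C\mu\delta(t/t_*)^2$. Inserting these bounds in (\ref{planch}) proves the lemma. \qed
\bigskip

In the rest of this section, constants may depend on $V$, $R$ and $M$.

\begin{lem}\label{upper}
For $a$ close to $a^*$ the infimum $\hat e(a)$ is attained, and $e(a)\le\hat e(a)+C\delta$. If $G_a(y,\ell)\le\hat e(a)+C_1\delta$ with $C_1$ fixed, then $\ell\le C/|\ln\delta|$ for $a$ close to $a^*$.
\end{lem}

\noindent{\bf Proof.} We have $\int V_M\chi_{y,\ell}^2\to V_M(y)$ as $\ell\to0$ for almost every $y$. Hence $\hat e(a)\to0$ as $a\nearrow a^*$. Since $V_M\ge1$ outside $B_R$, radial monotonicity and (\ref{decay}) give
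\begin{equation}\label{tail}
\int V_M\chi_{y,\ell}^2\ge\int_{|x|>R}\chi_{y,\ell}^2\ge\int_{|x|>R/\ell}\chi^2\ge ce^{-2R/\ell}.
\end{equation}
The second integral is at least $1/2$ if $|y|\ge R$. Thus $\{G_a\le1/4\}$ is compact, the infimum is attained, and $G_a(y,\ell)\to0$ forces $|y|<R$ and $\ell\to0$.

Suppose $G_a(y,\ell)\le\hat e(a)+C_1\delta$, and let $Y=V_M-\hat e(a)$. This function is admissible, and $\int Y\chi_{z,s}^2\ge1/4$ whenever $|z|\ge R$. Lemma~\ref{super}, applied to $\chi_{y,\ell}^2$, gives
\[
C_1\delta\ge\int Y\chi_{y,\ell}^2\ge\frac18\int_{|z|>R}\chi_{y,\ell}^2-C\delta\ell^{-2}.
\]
By (\ref{tail}), $e^{-2R/\ell}\le C\delta\ell^{-2}$. Hence $e^{-3R/\ell}\le C\delta$, which is the bound on $\ell$.

Now let $(y,\ell)$ minimize $G_a$. Take $\varphi\in C_c^\infty(B_{4R})$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_{3R}$. Since $V=V_M$ on $B_{4R}$ and $|y|<R$, the normalized trial function $\varphi\chi_{y,\ell}$ yields
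\[
e(a)\le\hat e(a)+C\ell^{-2}e^{-4R/\ell}\le\hat e(a)+C\delta . \qquad\qed
\]

We can now prove Theorem~\ref{thm1}. Let $u_a\ge0$ be a minimizer. The three terms in
\[
e(a)=D(u_a)+\frac\delta2\|u_a\|_4^4+\int Vu_a^2
\]
are non-negative, and so they all tend to zero. Also $\|\nabla u_a\|_2\to\infty$, since otherwise a subsequence would converge to a minimizer for $a=a^*$. After rescaling, $u_a$ is therefore an optimizing sequence for (\ref{GN}). Non-negative optimizing sequences with $\|u\|_2=\|\nabla u\|_2=1$ converge to $\chi$ in $H^1$ up to translations, by concentration-compactness; see \cite[Section~4]{P2}.

Choose $(y,\ell)=(y_a,\ell_a)$ to minimize $\|u_a-\chi_{y,\ell}\|_2$, and write $\ell u_a(y+\ell\,\cdot)=\chi+\phi$. Then $\ell\to0$, $\|\phi\|_{H^1}\to0$, $\phi\perp\cT$ and $2\langle\phi,\chi\rangle=-\|\phi\|_2^2$. Expanding $D$ and using (\ref{nondeg}), we find
\[
D(\chi+\phi)=\langle\phi,L\phi\rangle+O(\|\phi\|_{H^1}^3)\ge c\|\phi\|_{H^1}^2 .
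\]
Moreover $\delta\le\ell^2$, because $\delta\|u_a\|_4^4\to0$.

The function $Y(x)=\ell^2\big(V_M(y+\ell x)-\hat e(a)\big)$ is admissible and $|Y|\le M\ell^2$. The number $d$ of Lemma~\ref{dual} equals $\ell^2(G_a(y,\ell)-\hat e(a))$. Using $V\ge V_M$ and then that lemma, we obtain for $a$ close to $a^*$
\begin{align*}
\ell^2\big(e(a)-\hat e(a)\big)&\ge D(\chi+\phi)+\frac\delta2\|\chi+\phi\|_4^4+\int Y(\chi+\phi)^2\\
&\ge(c-M\ell^2)\|\phi\|_{H^1}^2+d-\big(C\delta+2\|Y\chi\|_{H^{-1}}\big)\|\phi\|_{H^1}\\
&\ge\frac c2\|\phi\|_{H^1}^2+d-C\delta^2-C\ell^2(\delta+d)\\
&\ge\frac c2\|\phi\|_{H^1}^2+\frac d2-C\ell^2\delta .
\end{align*}
Together with Lemma~\ref{upper}, this gives (\ref{energy}) and $\|\phi\|_{H^1}^2+d\le C\ell^2\delta$. The last inequality is (\ref{profile}) and (\ref{select}). The bound on $\ell_a$ then follows from Lemma~\ref{upper}. \qed
\bigskip

To see that the power in (\ref{energy}) is optimal, let $V=0$ for $|x|<1$, $V=1$ for $1\le|x|<3$, and $V=|x|$ otherwise. Then $W(\ell)$ is comparable to $e^{-2/\ell}$, so $G_a$ is minimal at a point $(0,\ell)$ with $\ell\sim2/|\ln\delta|$, and $E_a(\chi_{0,\ell})=\hat e(a)+O(\delta^2)$. Let $\varphi\ge0$ be an $L^2$-normalized bump of width comparable to $\ell$, supported in $\{1<|x|<1+\ell\}$. Then $\kappa=\langle\chi_{0,\ell},\varphi\rangle=\delta^{1/2+o(1)}$. After normalization, $\chi_{0,\ell}-\tau\varphi$ has energy
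\[
E_a(\chi_{0,\ell})-(2+o(1))\tau\kappa+O(\tau^2\ell^{-2}).
\]
The choice $\tau=c\ell^2\kappa$ shows that $\hat e(a)-e(a)\ge\delta^{1+o(1)}$.
\bigskip

\noindent{\bf Proof of Corollary~\ref{cor}.} Suppose first that $W(\ell)\sim K\ell^p$ for some $K,p>0$. The function $\delta/(a^*\ell^2)+K\ell^p$ has a unique minimizer, and its minimum is much larger than $\delta$. Hence (\ref{energy}) and (\ref{select}) imply (\ref{power}) and
\begin{equation}\label{center}
\int V_M\chi_{y_a,\ell_a}^2\sim K\ell_a^p .
\end{equation}
For the potentials of \cite[Theorem~2]{GS}, Fatou's lemma and the strict radial monotonicity of $\chi$ give $W(\ell)\sim K\ell^p$ with $K=\min_i\lim_{x\to x_i}V(x)|x-x_i|^{-p}\int|x|^p\chi^2$. They also show that (\ref{center}) places $y_a$ within $o(\ell_a)$ of an $x_i$ attaining this minimum. By (\ref{profile}), that theorem follows, with convergence in $H^1$.

In case 1, the set of zeros of infinite order is open, closed and bounded, hence empty. By compactness, $p<\infty$. Let $\mathcal N$ be a neighborhood of the zero set that is a finite union of closed discs, near which $V$ is analytic and less than $1$. For small $\ell$ the infimum defining $W(\ell)$ may be taken over $\mathcal N$. Since $V\ge0$ and all norms on polynomials of degree at most $p$ are equivalent, Taylor's formula gives
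\begin{equation}\label{taylor}
\int V_M\chi_{y,\ell}^2\ge c\sum_{j\le p}\ell^j|\nabla^jV(y)|-C\ell^{p+1}\ge c\ell^p\qquad(y\in\mathcal N).
\end{equation}
Centering at a zero of order $p$ shows that $W(\ell)\le C\ell^p$. Taylor's formula also gives $\int V_M\chi_{y,\ell}^2=P(y,\ell)+O(\ell^{p+1})$ uniformly on $\mathcal N$, with $P$ analytic in $y$ and polynomial in $\ell$. The function $\ell\mapsto\min_{\mathcal N}P(\cdot,\ell)$ is continuous and subanalytic, so it has a Puiseux expansion at $0$ \cite{BM}. By the two-sided bound on $W$, the leading term is $K\ell^p$ with $K>0$. The claim about $y_a$ follows from (\ref{center}) and (\ref{taylor}).

In case 2, for any $\eps>0$ the function $V_M$ lies between multiples of the radially increasing functions $\exp(-(1\pm\eps)|x|^{-\alpha})$, for which the center $y=0$ is optimal. By (\ref{decay}) and Laplace's method,
\[
-\ln W(\ell)\sim\min_{r>0}\Big(r^{-\alpha}+\frac{2r}\ell\Big)=(1+\alpha)\Big(\frac2{\alpha\ell}\Big)^{\frac\alpha{1+\alpha}}.
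\]
Let $\ell_0$ be the width at which the right side equals $|\ln\delta|$. Then $W((1-\eps)\ell_0)=o(\delta)$, while $W(\ell)\ge\delta^{1-c\eps}$ for small $\ell\ge(1+\eps)\ell_0$. Now (\ref{energy}) and (\ref{select}) give $\ell_a\sim\ell_0$ and $e(a)\sim\delta/(a^*\ell_0^2)$. \qed

\section{Proof of Theorem~\ref{thm2}}

We first eliminate $V$, $A$ and $\Omega$ from the problem. Put $\rho=|u|^2$ and $\nu=\frac a2\|\rho\|_2^2$. The latter is finite by the diamagnetic inequality.

\begin{lem}\label{lemM}
If $f$ is real and smooth, $f$ and $\nabla f$ are bounded, and $n_f:=\int\rho f^2>0$, then
\begin{equation}\label{M}
\int\rho|\nabla f|^2\ge\frac a{2n_f}\int\rho^2(f^2-n_f)^2 .
\end{equation}
\end{lem}

\noindent{\bf Proof.} Let $e$ be the minimal energy. The Lagrange multiplier of $u$ is $e-\nu$. The Euler-Lagrange equation, tested with $f^2u$, gives
\[
q(fu)=\operatorname{Re}q(f^2u,u)+\int\rho|\nabla f|^2=(e-\nu)n_f+a\int\rho^2f^2+\int\rho|\nabla f|^2 .
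\]
Minimality gives $q(fu)\ge en_f+\frac a{2n_f}\int\rho^2f^4$. Combining the two proves (\ref{M}). \qed
\bigskip

From now on we use only that $\rho\in L^2$ is a probability density satisfying (\ref{M}). This property is invariant under translations and mass-preserving dilations.

Let $S$ be $t$-regular and put $g=\rho/S^2$. For $s\le t/2$ define
\[
\bar g(z,s)=\int g\chi_{z,s}^2,\qquad v(z,s)=\frac1{\bar g(z,s)}\int\chi_{z,s}^4\big(g-\bar g(z,s)\big)^2 .
\]
We also introduce the linear functional
\[
\cL_S(\psi)=\int\rho\Big[\frac12\Delta\psi+\nabla\ln S\cdot\nabla\psi+\Big(\frac{\Delta S}S+a\rho-\nu\Big)\psi\Big].
\]

\begin{lem}\label{key}
If $\psi$ is bounded, and $S$ and $S^2\psi$ are $t$-regular, then
\begin{equation}\label{K}
0\le\frac a4\int S(z)^2\psi(z)\,v(z,\theta t)\,dz\le\cL_S(\psi)+C\delta t^{-2}\|\psi\|_\infty .
\end{equation}
\end{lem}

\noindent{\bf Proof.} For $s\le t/2$ the function $f=\chi_{z,s}/S$ is allowed in (\ref{M}), and $n_f=\bar g$. The equation $\Delta\chi_{z,s}=(s^{-2}-a^*\chi_{z,s}^2)\chi_{z,s}$ gives the pointwise identity
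\[
|\nabla f|^2=\frac12\Delta(f^2)+\nabla\ln S\cdot\nabla(f^2)+\Big(\frac{\Delta S}S-s^{-2}+a^*\chi_{z,s}^2\Big)f^2 .
\]
Since $\int\chi_{z,s}^4=2/(a^*s^2)$, the right side of (\ref{M}) equals
\[
\frac a2v+a\int g\chi_{z,s}^4-\frac{a\bar g}{a^*s^2}-a\int\rho^2f^2+\nu\bar g .
\]
Thus (\ref{M}) becomes
\[
\frac a2v(z,s)\le\cL_S(f^2)+\delta\int g\chi_{z,s}^4-\frac{\delta\bar g}{a^*s^2}\le\cL_S(f^2)+C\delta s^{-2}\int\rho f^2 .
\]
We integrate this against the measure $dm$ that Lemma~\ref{super} provides for $\zeta=S^2\psi$. Then $\int f^2dm=\psi$ and $\int s^{-2}f^2dm\le Ct^{-2}\psi$. Since $|\nabla^j(f^2)|\le Cs^{-j}f^2$ for $j\le2$, we may exchange $\cL_S$ with the integral. On the left we keep only the term $k=0$ and use $m_0\ge\zeta/2$. \qed
\bigskip

The left side of (\ref{K}) controls the oscillation of $\rho$ on small scales.

\begin{lem}\label{osc}
There are absolute constants $s_0,C$ such that the following holds. Let $a\ge a^*/2$, $S\in\{1,\chi\}$ and $0<s\le s_0$. Put $h=\sqrt g$ and $X=\max\{\cL_S(1),0\}+\delta s^{-2}$. Then
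\begin{align}
\|S(h-\beta_s*h)\|_2^2+s^2\|S\,\nabla\beta_s*h\|_2^2&\le Cs^2X,\label{osc1}\\
\|S^2(g-\beta_s*g)\|_2^2&\le Cs\|\rho\|_2X.\label{osc2}
\end{align}
\end{lem}

\noindent{\bf Proof.} Lemma~\ref{key}, with $\psi=1$ and $t=s/\theta$, gives $\int S(z)^2v(z,s)\,dz\le CX$. On $B(z,s)$ we have $\chi_{z,s}^4\ge cs^{-4}$, and $S$ is comparable to $S(z)$. Furthermore,
\[
(h-\sqrt{\bar g})^2\le\frac{(g-\bar g)^2}{\bar g},\qquad S(z)^2\bar g(z,s)\le Cs^{-1}\|\rho\|_2,
\]
the latter by (\ref{decay}) and the Cauchy-Schwarz inequality. Hence
\begin{align*}
\int S(z)^2\int_{B(z,s)}\big(h(x)-\sqrt{\bar g(z,s)}\big)^2\,dx\,dz&\le Cs^4X,\\
\int S(z)^4\int_{B(z,s)}\big(g(x)-\bar g(z,s)\big)^2\,dx\,dz&\le Cs^3\|\rho\|_2X .
\end{align*}
If $|x-x'|<s$, the set of $z$ with $x,x'\in B(z,s)$ has measure at least $cs^2$. The same two bounds therefore hold for the integrals of $S(x)^2(h(x)-h(x'))^2$ and $S(x)^4(g(x)-g(x'))^2$ over $\{|x-x'|<s\}$. Finally,
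\[
|h-\beta_s*h|^2(x)+s^2|\nabla\beta_s*h|^2(x)\le Cs^{-2}\int_{B(x,s)}(h(x)-h(x'))^2dx',
\]
and likewise for $g$. \qed
\bigskip

We turn to the proof of Theorem~\ref{thm2}. The choice $\ell=1/\|\rho\|_2$ bounds the left side of (\ref{universal}) by an absolute constant. It therefore suffices to take a sequence $\rho_n$ satisfying (\ref{M}) with $\delta_n=a^*-a_n\to0$, and to prove the bound $O(\sqrt{\delta_n})$ along a subsequence. We rescale so that $\frac{a^*}2\|\rho_n\|_2^2=1$, and pass to subsequences without comment.

\medskip
\emph{Step 1: compactness.} For $S=1$ we have $\cL_1(1)=\nu\le1$, so (\ref{osc2}) gives
\begin{equation}\label{equi}
\|\rho_n-\beta_s*\rho_n\|_2^2\le C(s+\delta_n/s).
\end{equation}
Taking $s$ small and fixed, we get $\|\beta_s*\rho_n\|_\infty\ge\|\beta_s*\rho_n\|_2^2\ge c$ for large $n$. After a translation, then, $\int_{B_1}\rho_n^2\ge c$.

For $r\ge1$ apply (\ref{M}) to a function $f$ with $f=0$ on $B_r$, $f=1$ outside $B_{2r}$ and $|\nabla f|\le2/r$. The right side is at least $cn_f$, so $\int_{|x|>2r}\rho_n\le Cr^{-2}$. It follows that $\beta_s*\rho_n$ is precompact in $L^2$ for each fixed $s$. By (\ref{equi}) and this tail bound, $\rho_n$ converges in $L^1\cap L^2$ to a probability density $\rho_\infty$ with $\frac{a^*}2\|\rho_\infty\|_2^2=1$.

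\medskip
\emph{Step 2: the limit is a soliton.} Passing to the limit in (\ref{K}) with $\psi=1$ gives
\[
\int\rho_\infty\frac{-\Delta S}S\le1
\]
for every $S$ that is $t$-regular for some $t$. Let $S_\tau=(\gamma_\tau*\rho_\infty)^{1/2}$. We apply this inequality to the translates $S_\tau(\cdot+w)$ and average with respect to $\gamma_\tau(w)\,dw$. This gives $\|\nabla S_\tau\|_2^2=-\int S_\tau\Delta S_\tau\le1$. Letting $\tau\to0$, we find $\sqrt{\rho_\infty}\in H^1$ and $D(\sqrt{\rho_\infty})\le0$. Hence $\rho_\infty=\chi_{y,1}^2$ for some $y$.

\medskip
\emph{Step 3: the rate.} Minimize $\|\rho_n-\chi_{z,s}^2\|_2$ over $(z,s)$ in a compact neighborhood of $(y,1)$. The minimizing parameters converge to $(y,1)$. We translate and rescale so that they equal $(0,1)$, and set
\[
r_n=\rho_n-\chi^2,\qquad\eps_n=\|r_n\|_2,\qquad\phi_n=\sqrt{\rho_n}-\chi .
\]
Then $\eps_n\to0$, $r_n=2\chi\phi_n+\phi_n^2$, and $\int r_n\chi\xi=0$ for all $\xi\in\cT$. From now on $S=\chi$, so that $\Delta S/S=1-a^*\chi^2$ and
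\begin{equation}\label{L1}
\cL_\chi(1)=1-a^*\int\rho_n\chi^2+\frac{a_n}2\int\rho_n^2\le\frac{a^*}2\eps_n^2 .
\end{equation}
The operator $-\Delta+1-Q^2$ has the simple, isolated lowest eigenvalue $0$, with eigenfunction $\chi$. Its quadratic form at $\chi F$ equals $\|\chi\nabla F\|_2^2$. We take $F=\beta_{s_0}*h$ and use (\ref{osc1}). This shows that the squared distance from $\sqrt{\rho_n}$ to $\R\chi$ is at most $C(\eps_n^2+\delta_n)$. Both functions are non-negative and normalized, so
\begin{equation}\label{hell}
\|\phi_n\|_2^2\le C(\eps_n^2+\delta_n).
\end{equation}
It remains to show that $\eps_n^2=O(\delta_n)$.

Suppose instead that $\delta_n/\eps_n^2\to0$. By (\ref{hell}), $\phi_n/\eps_n$ converges weakly in $L^2$ to some $\phi$, and $\phi_n^2/\eps_n\to0$ in $L^1$. Hence $r_n/\eps_n\rightharpoonup2\chi\phi$ in $L^2$, and
\begin{equation}\label{orth}
\int\chi^2\phi\,\xi=0\qquad\text{for all }\xi\in\cT .
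\end{equation}
Let $\psi\in C_c^\infty$. Applying (\ref{K}) to $1\pm c_\psi\psi$ with small $c_\psi>0$, and using (\ref{L1}), we get $\cL_\chi(\psi)=O(\eps_n^2)$. On the other hand $\nu=1+a^*\int\chi^2r_n+O(\eps_n^2)$, so that
\[
\cL_\chi(\psi)=\int r_n\frac{\nabla\cdot(\chi^2\nabla\psi)}{2\chi^2}+a^*\int\chi^2r_n\psi-a^*\int\chi^2r_n\int\chi^2\psi+O(\eps_n^2).
\]
We divide by $\eps_n$ and pass to the limit. Since $L(\chi\psi)=-\chi^{-1}\nabla\cdot(\chi^2\nabla\psi)-2a^*\chi^3\psi$, the result is
\[
L\phi=-2a^*\langle\chi^3,\phi\rangle\,\chi
\]
in the sense of distributions. Thus $\phi\in H^2$, and $\phi\in\cT$ by (\ref{nondeg}). Then (\ref{orth}) forces $\phi=0$.

To reach a contradiction, fix $s\le s_0$ and write, with $g=\rho_n/\chi^2$,
\[
r_n=\chi^2(g-\beta_s*g)+2\chi^2\,\beta_s*(\phi_n/\chi)+\chi^2\,\beta_s*(\phi_n^2/\chi^2).
\]
By (\ref{osc2}) and (\ref{L1}), the first term has squared $L^2$ norm at most $C(s\eps_n^2+\delta_n/s)$. The second is a Hilbert-Schmidt operator applied to $\phi_n$. It is $o(\eps_n)$ in $L^2$, because $\phi_n/\eps_n\rightharpoonup0$. The third has norm at most $C\|\beta_s\|_2\|\phi_n\|_2^2=o(\eps_n)$. Dividing by $\eps_n$, we obtain $1\le C\sqrt s$ for every $s\le s_0$, which is impossible. \qed

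\section{Proof of Theorem~\ref{thm3}}

We construct a trap that imprints oscillations of amplitude about $\delta$ on about $1/\delta$ widely separated scales. Let $w$ be a smooth, positive, $2\pi$-periodic function of $x_1$, and denote its mean by $\overline w$. Let $\Gamma(w)$ be the largest constant such that
\begin{equation}\label{wGN}
\frac{\Gamma(w)}2\int w^2f^4\le\int w|\nabla f|^2\int wf^2\qquad\text{for all real }f\in H^1(\R^2).
\end{equation}
In particular, $\Gamma(1)=a^*$.

\begin{lem}\label{homog}
Let $0<b\le1/2$ and $w_n=w\,(1+b\cos nx_1)$. Then, with an absolute constant $C$,
\[
\liminf_{n\to\infty}\Gamma(w_n)\ge\min\big\{(1-Cb)a^*,\,(1-Cb^2)\Gamma(w)\big\}.
\]
\end{lem}

\noindent{\bf Proof.} Choose $f_n$ with $\|f_n\|_2=1$ that attain $\Gamma(w_n)$ up to $o(1)$, and let $\tau_n=\|\nabla f_n\|_2$. The $w_n$ are bounded above and below, so $\|f_n\|_4^4$ is comparable to $\tau_n^2$. Passing to subsequences, we need only treat two cases.

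Suppose $\tau_n\to\infty$. Take a non-zero $\eta\in C_c^\infty$ with $0\le\eta\le1$ and $\|\eta\|_4^4\ge(1-b)\|\eta\|_2^2$. Put $\eta_z(x)=\eta(\tau_n^{1/2}(x-z))$. On the support of $\eta_z$ we have $|w_n/w(z)-1|\le b+o(1)$, so (\ref{GN}) gives
\[
\frac{a^*}2\int w_n^2\eta_z^4f_n^4\le(1+Cb+o(1))\int w_n|\nabla(\eta_zf_n)|^2\int w_nf_n^2 .
\]
We integrate over $z$ and multiply by $\tau_n$. The first integral on the right becomes $\|\eta\|_2^2\int w_n|\nabla f_n|^2+O(\tau_n)$. Since $\tau_n=o(\tau_n^2)$, it follows that $\liminf\Gamma(w_n)\ge(1-Cb)a^*$.

Suppose next that $\tau_n$ is bounded. Put $F_n=\beta_\sigma*f_n$, and let $o(1)$ refer to the limit $n\to\infty$ followed by $\sigma\to0$. By the Cauchy-Schwarz inequality,
\[
|\nabla F_n|^2\le(\beta_\sigma*w_n^{-1})\,\beta_\sigma*(w_n|\nabla f_n|^2).
\]
The mean of $(1+b\cos x_1)^{-1}$ is $(1-b^2)^{-1/2}$, so
\[
\int w|\nabla F_n|^2\le\big((1-b^2)^{-1/2}+o(1)\big)\int w_n|\nabla f_n|^2 .
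\]
We also have $\|F_n-f_n\|_2\le\sigma\tau_n$ and $\|F_n-f_n\|_4^4\le C\sigma^2\tau_n^4$. An integration by parts in $x_1$ shows that the terms containing $\cos nx_1$ or $\cos2nx_1$ contribute $O(1/n)$ to $\int w_nf_n^2$ and $O(\tau_n^2/n)$ to $\int w_n^2f_n^4$. Here we use $\|f_n\|_6^3\le C\tau_n^2$. Hence
\[
\int w_nf_n^2=(1+o(1))\int wF_n^2,\qquad\int w_n^2f_n^4=\Big(1+\frac{b^2}2+o(1)\Big)\int w^2F_n^4 .
\]
Applying (\ref{wGN}) to $F_n$ gives $\liminf\Gamma(w_n)\ge(1-Cb^2)\Gamma(w)$. \qed
\bigskip

Let $\delta<1$, $N=\lfloor1/\delta\rfloor$ and $b=\eps\delta$, where $\eps$ is a small absolute constant. Put
\[
w=\prod_{k=1}^N(1+b\cos n_kx_1),
\]
with the integers $n_k$ chosen successively large enough. By Lemma~\ref{homog} and the smallness of $\eps$,
\[
\Gamma(w)\ge(1-2Cb)(1-2Cb^2)^Na^*>a .
\]
As $n_k\to\infty$, the $k$th factor multiplies the ratio $\overline{\sqrt w}/\sqrt{\overline w}$ by a number that tends to the mean of $\sqrt{1+b\cos x_1}$. This mean is at most $1-cb^2$. We may therefore also arrange that
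\begin{equation}\label{var}
\overline{\sqrt w}\le(1-c_1\delta)\sqrt{\overline w},
\end{equation}
with an absolute constant $c_1\in(0,1)$.

For $j\in\mathbb N$ let $h_j(x)=\sqrt{w(jx_1)}$ and $V_j=|x|^2+\Delta h_j/h_j$. This is a smooth trap up to an additive constant, which does not affect the minimizers. The inequality (\ref{wGN}) is invariant under dilations. Hence, for $V=V_j$ and real $u=h_jf$ with $\|u\|_2=1$,
\begin{align*}
E_a(u)&=\int h_j^2\big(|\nabla f|^2+|x|^2f^2\big)-\frac a2\int h_j^4f^4\\
&\ge\Big(1-\frac a{\Gamma(w)}\Big)\int h_j^2\big(|\nabla f|^2+|x|^2f^2\big).
\end{align*}
Taking for $f$ a multiple of a fixed Gaussian bounds the minimal energy uniformly in $j$.

Suppose that for every $j$ there are a minimizer $u_j$ and a soliton with $\||u_j|-\chi_{y_j,\ell_j}\|_2^2\le c_1\delta$. Since $|u_j|$ is also a minimizer, the functions $f_j=|u_j|/h_j$ are bounded in $H^1$, and $|x|f_j$ is bounded in $L^2$. Along a subsequence, $f_j\to f$ in $L^2$ with $\overline w\,\|f\|_2^2=1$. The parameters $(y_j,\ell_j)$ stay in a compact subset of $\R^2\times(0,\infty)$, since otherwise $\int h_jf_j\chi_{y_j,\ell_j}$ would tend to $0$ along a subsequence. We may thus assume that they converge to some $(y,\ell)$. Then (\ref{var}) gives
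\[
1-\frac{c_1\delta}2\le\lim_{j\to\infty}\int h_jf_j\chi_{y_j,\ell_j}=\overline{\sqrt w}\int f\chi_{y,\ell}\le1-c_1\delta,
\]
a contradiction. Some $V_j$ therefore has the property claimed in Theorem~\ref{thm3}. \qed

\end{document}
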